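# Optimal cocharacters and optimal subgroups over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive group $G$ over an algebraically closed field act on an affine variety, and let $K$ be a $G$-completely reducible subgroup fixing a point $x$ with non-closed orbit. Bate proved that Kempf's optimal class for $x$ restricts to the optimal class for $C_G(K)^0$. We prove this for rational orbits over an arbitrary field, with no hypothesis on the stabilizer, and we allow $G$ to be pseudo-reductive. To do so we construct optimal cocharacters for every rational orbit that is not cocharacter-closed, which answers a question of Bate, Martin, Röhrle and Tange. We also obtain a rational form of Luna's criterion, unconditional Galois and Levi ascent for cocharacter-closed orbits, and antisymmetry of the degeneration order on rational orbits.

## 1. Introduction

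### 1.1. Conventions

Let $k$ be a field with separable closure $k_s$. A *$k$-group* is a smooth affine group scheme over $k$, not necessarily connected. A *subgroup* is a smooth closed $k$-subgroup. For a closed subgroup scheme $N$, we write $N^{\rm sm}$ for its largest smooth $k$-subgroup, which is the descent to $k$ of the closure of $N(k_s)$.

Let $G$ be a $k$-group and $Y(G)$ its set of cocharacters **defined over $k$**. For $\lambda\in Y(G)$, let $P_\lambda$ be the subgroup of those $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Let $U_\lambda$ be the subgroup where this limit is $1$, and $L_\lambda$ the centralizer of $\lambda$.

A subgroup $K$ is *$G$-completely reducible over $k$* (*$G$-cr over $k$*) if, whenever $K\subseteq P_\lambda$, there is $u\in U_\lambda(k)$ with $K\subseteq L_{u\cdot\lambda}$. For connected reductive $G$ this is Serre's notion.

Let $X$ be an affine $G$-scheme of finite type and let $x\in X(k)$. Write $\Lambda(x)$ for the set of $\lambda\in Y(G)$ such that
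$$x_\lambda:=\lim_{t\to0}\lambda(t)x$$
exists. We call $x$ *$G$-closed* if $x_\lambda\in G(k)x$ for all $\lambda\in\Lambda(x)$. In the terminology of [BMRT, BHMR1], this says that $G(k)x$ is *cocharacter-closed over $k$*. For reductive $G$ and algebraically closed $k$, it says that the orbit is Zariski closed.

### 1.2. Previous results

In this subsection $G^0$ is reductive.

**Algebraically closed fields.** Let $S$ be a closed $G$-stable subscheme that meets $\overline{Gx}$ and does not contain $x$. Kempf [Ke] (see also [He, Ro]) attaches to these data an optimal class $\Omega_G(x,S)\subseteq Y(G)$. Bate's theorem [Ba, Thm. 4.4] says that if $K$ is $G$-cr and fixes $x$, and $H=C_G(K)^0$, then $Hx$ is not closed and
$$\Omega_H(x,S)=\Omega_G(x,S)\cap Y(H).$$
The assertion about closed orbits extends one direction of Luna's criterion [Lu]. Further versions of Luna's results in arbitrary characteristic, including converses, are in [Cl, Cor. 4.3] and [BGM].

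**Optimality over arbitrary fields.** Hesselink [He] and Bate–Martin–Röhrle–Tange [BMRT, §4] construct optimal classes over $k$ relative to a closed $G$-stable set $S$. This requires a limit $x_\lambda$ outside the *geometric* orbit of $x$.

Over an imperfect field, $x$ can fail to be $G$-closed although its geometric orbit is closed. Then no such $S$ exists. The introduction of [BMRT] poses it as an "important open problem" to find an optimal $k$-cocharacter taking $x$ outside $G(k)x$. The problem is recorded as open again in [BHMR2, §1] and [BMR, §7].

**Centralizers over arbitrary fields.** Bate, Herpel, Martin and Röhrle proved a rational Hilbert–Mumford theorem [BHMR1, Thm. 1.3]. For a *torus* $K$ fixing $x$, they proved that $x$ is $G$-closed if and only if it is $C_G(K)$-closed, under any one of the following hypotheses:

- $K$ is split [BHMR1, Thm. 5.4];
- the geometric stabilizer has a maximal torus defined over $k$ [BHMR1, Thm. 5.7];
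- the destabilizing locus of $x$ over $k_s$ is a subcomplex of the building [BHMR2, Thm. 1.1];
- the connected geometric stabilizer is nilpotent, or all simple factors of $G^0$ have rank one [BHMR2, Thm. 1.3].

Under the hypotheses in the last three items, they also proved that being $G$-closed is preserved by separable algebraic field extensions. These two properties are called *Levi ascent* and *Galois ascent*.

### 1.3. New results

Except in Theorem C, assume that **$G^0$ is pseudo-reductive**, for example reductive. Fix a length function $\|\cdot\|$ on cocharacters as in §2.

Embed $X$ equivariantly as a closed subscheme of a finite-dimensional $G$-module $V$. For $v\in V$, let $m_\lambda(v)$ be the least weight of $\lambda$ occurring in $v$, with $m_\lambda(0)=\infty$.

There is a unique cocharacter-closed $G(k)$-orbit $O_x$ that contains a limit of $x$ (Proposition 4.2). Suppose that $x$ is not $G$-closed. A *target* $S$ for $x$ is one of the following, each equipped with a function $\alpha_S:\Lambda(x)\to\mathbb Z_{\ge0}$.

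1. The rational orbit $S=O_x$, with
$$\alpha_S(\lambda)=\max\bigl(\{0\}\cup\{m_\lambda(x-y):y\in O_x\}\bigr).\tag{1}$$
2. A closed $G$-stable subscheme $S\subseteq X$ containing some $x_\lambda$ but not $x$. Here $\alpha_S$ is Kempf's function: $\alpha_S(\lambda)$ is the length of the pullback of $S$ along the arc $\mathbb A^1\to X$, $t\mapsto\lambda(t)x$.

The first target always exists. Its function does not depend on $V$. Indeed, for $n\geq1$, the inequality $m_\lambda(x-y)\ge n$ says that $y_\lambda$ exists and that the arcs $\lambda(t)x$ and $\lambda(t)y$ agree modulo $t^n$. Over an algebraically closed field, (1) equals Kempf's function for the closed orbit (Proposition 9.1).

For a subgroup $H\subseteq G$, let $\Omega_H(x,S)$ be the set of indivisible cocharacters that maximize $\alpha_S(\lambda)/\|\lambda\|$ among nonzero $\lambda\in\Lambda(x)\cap Y(H)$.

**Theorem A (optimal cocharacters).** *Suppose that $x$ is not $G$-closed, and let $S$ be a target for $x$.*

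1. *$\Omega_G(x,S)$ is nonempty. Each of its members $\lambda$ satisfies $x_\lambda\in S$, and hence $x_\lambda\notin G(k)x$.*
2. *For any such $\lambda$, the group $U_\lambda(k)$ acts simply transitively on $\Omega_G(x,S)$. Thus $P(x,S):=P_\lambda$ does not depend on $\lambda$.*
3. *For every separable field extension $k'/k$,*
$$\Omega_G(x,S)=\Omega_{G_{k'}}(x,S_{k'})\cap Y(G).$$
*Here $(O_x)_{k'}$ means $G(k')O_x$, which is the first target for $x$ over $k'$.*
4. *$G_x^{\rm sm}\subseteq P(x,S)$.*

The next theorem is our extension of Bate's theorem.

**Theorem B (optimal subgroups).** *Let $K$ be a subgroup of $G$ that is $G$-cr over $k$ and fixes $x$. Put $H=(C_G(K)^{\rm sm})^0$ and $M=G_x^{\rm sm}$.*

1. *If $x$ is not $G$-closed, then $x$ is not $H$-closed, and for every target $S$,*
$$\Omega_H(x,S)=\Omega_G(x,S)\cap Y(H)\neq\varnothing .$$
*For any $\lambda$ in this set, $(U_\lambda\cap H)(k)$ acts simply transitively on it.*
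2. *The point $x$ is $H$-closed if and only if $x$ is $G$-closed and $K$ is $M$-cr over $k$.*
3. *Suppose that $K$ is linearly reductive, in which case it is automatically $G$-cr over $k$. Then $x$ is $H$-closed if and only if it is $G$-closed. If it is neither, then*
$$\Omega_H(x,O_x^H)=\Omega_G(x,O_x)\cap Y(H),$$
*where the orbit $O_x^H$ and its function (1) are formed using $H$ in place of $G$.*

Taking $K$ to be a torus in B(3) gives Levi ascent with no additional hypothesis.

**Theorem C (conjugacy).** *Let $G$ be any $k$-group. Let $x_0,\dots,x_n\in X(k)$ and $\lambda_1,\dots,\lambda_n\in Y(G)$ satisfy $x_i=(x_{i-1})_{\lambda_i}$ for all $i$. If $x_n\in G(k)x_0$, then $x_i\in U_{\lambda_i}(k)x_{i-1}$ for all $i$.*

*In particular, the preorder on $G(k)$-orbits generated by taking limits is a partial order.*

For reductive groups, the case $n=1$ was known when $k$ is perfect [BMRT, Thm. 3.3] and when $x_0$ is $G$-closed [BHMR1, Cor. 5.1]. Antisymmetry was known under rationality hypotheses on the stabilizer; see [BHMR1, Thm. 1.5(iv)].

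**Theorem D (separable ascent).** *For every separable extension $k'/k$, not necessarily algebraic, $x$ is $G$-closed if and only if it is $G_{k'}$-closed.*

### 1.4. What is new

Bate's theorem is B(1) for algebraically closed $k$ and targets of the second kind. For reductive groups and such targets, the existence and uniqueness statements in Theorem A belong to the known theory of [Ke, He, BMRT].

The main new result is optimality for the rational orbit $O_x$. It answers the question of [BMRT], and it is what makes Theorems B and D hold for every rational point.

There are two main steps. We prove Theorem C by Weil restriction along Frobenius, a construction familiar from Kato's relative perfection [Ka]. We then show that the function (1) is superadditive (Proposition 5.2). Since (1) is a maximum of concave functions, this requires an argument.

The remaining arguments follow known patterns: §4 adapts [BHMR1], the optimization and Galois descent follow [Ke, He], and the passage from Theorem A to B(1) is Bate's argument. We do not use the Centre Conjecture.

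## 2. Preliminaries

We use the following standard results from [CGP].

**(F1)** Let $N\subseteq G$ be a subgroup normalized by $\lambda\in Y(G)$. The intersections $P_\lambda(N)$, $L_\lambda(N)$, $U_\lambda(N)$ of $N$ with $P_\lambda$, $L_\lambda$, $U_\lambda$ are smooth, and $P_\lambda(N)=L_\lambda(N)\ltimes U_\lambda(N)$. The group $U_\lambda(N)$ is connected and split unipotent. Multiplication $U_{-\lambda}(N)\times P_\lambda(N)\to N$ is an open immersion, and it is an isomorphism if $N$ is connected and solvable [CGP, 2.1.8, 2.1.10, 2.1.12]. In that case, taking inverses gives
$$N(k)=P_\lambda(N)(k)\,U_{-\lambda}(N)(k).$$

**(F2)** The maximal split tori of a $k$-group $N$ are $N(k)$-conjugate [CGP, C.2.3]. By Grothendieck's theorem, $N$ has a maximal torus defined over $k$.

**(F3)** A connected unipotent $k$-group that splits over $k_s$ is split [CGP, B.3.4]. Hence it has trivial Galois cohomology $H^1$.

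**(F4)** If $G^0$ is pseudo-reductive and $\lambda,\mu\in Y(G)$, then $P_\lambda\cap P_\mu$ contains a maximal split torus of $G$ [CGP, C.2.7]. By (F2), there are therefore $u\in U_\lambda(k)$ and $v\in U_\mu(k)$ such that $u\cdot\lambda$ and $v\cdot\mu$ commute.

**(F5)** If a linearly reductive group $K$ acts on a smooth affine scheme $Z$, then $Z^K$ is smooth, with tangent spaces $(T_zZ)^K$. If $K\subseteq G$ is linearly reductive and $G^0$ is pseudo-reductive, then $C_G(K)^0$ is pseudo-reductive [CGP, A.8.10, A.8.14].

**Length functions.** Choose a maximal torus $T$ of $G$ defined over $k$. Choose a positive definite integral form on $Y(T_{k_s})$ invariant under the Galois group and the geometric Weyl group of $G$. Such a form exists by averaging.

Over any extension field, a cocharacter is geometrically conjugate into $T$, uniquely up to the Weyl group. This defines its length. Length is invariant under conjugation, field extension and the Galois group. On the cocharacter lattice of any torus, its square is a positive definite integral quadratic form.

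**Weights.** Write $V_{\lambda\ge a}$, $V_{\lambda<a}$, and so on, for the corresponding sums of weight spaces, with $V_{\lambda\ge\infty}=0$. The limit $v_\lambda$ exists exactly when $v\in V_{\lambda\ge0}$, and it is then the component of $v$ of weight zero. For a faithful representation $W$,
$$P_\lambda=G\cap \operatorname{End}(W)_{\lambda\ge0},\qquad U_\lambda=G\cap\bigl(1+\operatorname{End}(W)_{\lambda>0}\bigr).\tag{2}$$

The group $P_\lambda$ preserves each $V_{\lambda\ge a}$, and $U_\lambda$ acts trivially on $V_{\lambda\ge a}/V_{\lambda>a}$. Thus, for $u\in U_\lambda(k)$ and $v\in V_{\lambda\ge0}$,
$$m_{u\cdot\lambda}=m_\lambda,\qquad (uv)_\lambda=v_\lambda,\qquad v_{u\cdot\lambda}=uv_\lambda.\tag{3}$$
Also $P_{u\cdot\lambda}=P_\lambda$ and $U_{u\cdot\lambda}=U_\lambda$, and $u\cdot\lambda=\lambda$ only if $u=1$.

Suppose that $\lambda$ and $\mu$ commute and that $(v_\lambda)_\mu$ exists. Comparing weights shows that, for $n\gg0$,
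$$v_{n\lambda+\mu}=(v_\lambda)_\mu,\qquad P_{n\lambda+\mu}\subseteq P_\lambda.\tag{4}$$

**Lemma 2.1.** *Let $k$ be separably closed and $k'/k$ separable. A $k$-scheme of finite type with a $k'$-point has a $k$-point.*

*Proof.* The reduced closure of the image of the point is integral. Its function field embeds in $k'$, so is separable over $k$. It therefore has a nonempty smooth open subscheme, and this has a $k$-point. ∎

For any separable extension $k'/k$, we choose $k_s\subseteq k'_s$. The extension $k'_s/k_s$ is again separable.

**Lemma 2.2.** *Let $C$ be a closed $k$-subgroup scheme of $G$. Suppose that, for some $\mu\in Y(G_{k_s})$, the group $C(k_s)$ lies in $U_\mu(k_s)$ and is normalized by $\mu(k_s^\times)$. Then every Galois-stable left or right coset of $C(k_s)$ in $G(k_s)$ contains a point of $G(k)$.*

*Proof.* By density of $k_s$-points, $N=(C^{\rm sm})_{k_s}$ is normalized by $\mu$ and equals $U_\mu(N)$. By (F1) it is connected and split unipotent. The coset is a torsor under $C^{\rm sm}$, and this torsor is trivial by (F3). ∎

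**Lemma 2.3.** *Let $\lambda\in\Lambda(x)$, let $a\in\{1,2,\dots,\infty\}$, and let $k'/k$ be separable. If $m_\lambda(x-ux_\lambda)\ge a$ for some $u\in U_\lambda(k')$, then the same holds for some $u\in U_\lambda(k)$.*

*Proof.* The condition defines a closed $k$-subscheme $Z\subseteq U_\lambda$. By Lemma 2.1, $Z(k_s)$ is nonempty. It is a Galois-stable coset of $C(k_s)$, where $C\subseteq U_\lambda$ is the stabilizer of the class of $x_\lambda$ in $V/V_{\lambda\ge a}$. Since $\lambda$ fixes that class, it normalizes $C$. Apply Lemma 2.2. ∎

## 3. Proof of Theorem C

Suppose first that $k$ has characteristic $p>0$. For a power $q$ of $p$ and a commutative $k$-algebra $R$, put
$$R_q=k\otimes_{k^q}R.$$
We regard $R_q$ as a $k$-algebra through its **left** factor. Multiplication gives a $k$-algebra map $\pi:R_q\to R$.

**Lemma 3.1.** *Let $k$ be separably closed of characteristic $p>0$, and let $Z=\operatorname{Spec}B$ be of finite type over $k$. If $Z(k\otimes_{k^q}\bar k)\ne\varnothing$ for every power $q$ of $p$, then $Z(k)\ne\varnothing$.*

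*Proof.* Call a $k$-algebra map $\varphi:B\to R$ *$q$-liftable* if $\varphi=\pi\psi$ for some $k$-algebra map $\psi:B\to R_q$. Let $I_q$ be the intersection of the kernels of all $q$-liftable maps, with $R$ arbitrary.

Each $I_q$ is a proper ideal, by hypothesis. The natural maps $R_{pq}\to R_q$ show that $I_q\subseteq I_{pq}$. Hence the radical $J$ of $\bigcup_q I_q$ is a proper ideal.

*Claim.* If $c_1,\dots,c_m\in k$ are linearly independent over $k^p$ and $\sum c_if_i^p\in J$, then every $f_i$ lies in $J$.

Choose powers $r$ and $q$ of $p$ such that, with $s=pr$, we have $q\ge s$ and
$$F:=\sum_i c_i^rf_i^s=\Bigl(\sum_i c_if_i^p\Bigr)^r\in I_q .$$
Let $\varphi=\pi\psi:B\to R$ be $q$-liftable, and let $\varphi':B\to R_s$ be the composite of $\psi$ with $R_q\to R_s$. The map $R_q\to R_s$ factors as
$$R_q\longrightarrow(R_s)_q\xrightarrow{\ \pi\ }R_s,\qquad c\otimes b\longmapsto c\otimes(1\otimes b)\longmapsto c\otimes b .$$
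The first arrow is a well-defined $k$-algebra map because $k^q\subseteq k^s$. Thus $\varphi'$ is also $q$-liftable, and $\varphi'(F)=0$.

Every $\xi\in R_s$ satisfies $\xi^s=1\otimes\pi(\xi)^s$. Therefore
$$0=\varphi'(F)=\sum_i c_i^r\otimes\varphi(f_i)^s\quad\text{in }k\otimes_{k^s}R .$$
The $c_i^r$ are linearly independent over $k^s$, so $\varphi(f_i)^s=0$ for all $i$. As $\varphi$ was arbitrary, $f_i^s\in I_q$. This proves the claim.

An element of $(B/J)\otimes_k k^{1/p}$ can be written as $\sum f_i\otimes c_i^{1/p}$ with the $c_i$ linearly independent over $k^p$. By the claim, its $p$-th power vanishes only if it is zero. So this ring is reduced, which means that $B/J$ is geometrically reduced. Since $B/J\ne0$, its spectrum has a nonempty smooth open subscheme, and hence a $k$-point. ∎

*Proof of Theorem C.* We may assume $X=V$.

**Step 1: $k$ is algebraically closed.** This is the argument of [BMRT, Thm. 3.3], which does not need reductivity.

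The orbit closures $\overline{Gx_i}$ decrease with $i$, and the first equals the last. An orbit is open and dense in its closure, so all the $x_i$ lie in one orbit.

Put $x=x_{i-1}$, $\lambda=\lambda_i$ and $z=x_i$. The orbit map $G\to Gz$ is open. By (F1), $U_\lambda P_{-\lambda}z$ is therefore an open neighbourhood of $z$ in $Gz$. It contains $\lambda(t)x$ for some $t\neq0$ and is stable under $\lambda$, so it contains $x$.

Write $x=uhz$ with $u\in U_\lambda(k)$ and $h\in P_{-\lambda}(k)$. Then
$$u^{-1}x=hz\in(z+V_{\lambda>0})\cap V_{\lambda\le0}=\{z\}.$$

**Step 2: reduction.** All the data, including an element of $G(k)$ taking $x_0$ to $x_n$, are defined over a finitely generated subfield of $k$. It suffices to prove the result over that subfield. By Lemma 2.3 with $a=\infty$, it then suffices to prove it over the separable closure of that subfield.

In characteristic zero, Step 1 finishes the proof. So assume that $k$ is separably closed of characteristic $p$, with $[k:k^p]<\infty$.

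**Step 3: Weil restriction.** Let $q$ be a power of $p$ and put $A=k\otimes_{k^q}\bar k$. This is a $k$-algebra through the left factor and a finite $\bar k$-algebra through the right factor.

The Weil restriction $\mathcal G=\mathrm R_{A/\bar k}(G_A)$ is a smooth affine $\bar k$-group [CGP, A.5.2], with $\mathcal G(\bar k)=G(A)$. It acts linearly on the finite-dimensional $\bar k$-space $V\otimes_kA$.

Each $\lambda\in Y(G)$ gives a cocharacter
$$\tilde\lambda:\mathbb G_m\to\mathrm R_{A/\bar k}(\mathbb G_m)\to\mathcal G .$$
Its weight spaces are those of $\lambda$, tensored with $A$. Applying (2) to the faithful $\mathcal G$-module $W\otimes_kA$ shows that $U_{\tilde\lambda}(\bar k)=U_\lambda(A)$.

The points $x_i\otimes1$ and the cocharacters $\tilde\lambda_i$ satisfy the hypotheses of the theorem for $\mathcal G$. By Step 1, each transporter scheme
$$Z_i=\{u\in U_{\lambda_i}:ux_{i-1}=x_i\}$$
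has an $A$-point. This holds for every $q$, so $Z_i(k)\neq\varnothing$ by Lemma 3.1.

Finally, suppose that two orbits can each be reached from the other by successive limits and $G(k)$-translations. Conjugating the cocharacters gives a chain as in the theorem that meets both orbits. Hence the orbits coincide. ∎

## 4. The orbit $O_x$

From now on $G^0$ is pseudo-reductive. For reductive groups, the results of this section are due to [BHMR1].

For $z\in X(k)$, let $r(z)$ be the dimension of a maximal split torus of $G_z^{\rm sm}$. For a split torus $T_0$ fixing $z$, consider the condition

$$\text{every }\mu\in\Lambda(z)\cap Y(C_G(T_0))\text{ fixes }z.\tag{$*$}$$

**Lemma 4.1.** *If $(*)$ holds, then $z$ is $G$-closed. Conversely, if $z$ is $G$-closed and $\dim T_0=r(z)$, then $(*)$ holds.*

*Proof.* Assume $(*)$. Choose $\sigma\in Y(T_0)$ that separates the distinct weights of $T_0$ on a faithful representation. Then $L_\sigma=C_G(T_0)$.

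Let $\mu\in\Lambda(z)$. By (F4), there are $u\in U_\sigma(k)$ and $v\in U_\mu(k)$ such that $\nu=uv\cdot\mu$ commutes with $\sigma$. Put $y=uz$. By (3),
$$y_\nu=uvz_\mu,\qquad y_\sigma=z.$$
The subspace $V_{\nu\ge0}$ is $\sigma$-stable and contains $y$, so it contains $z$. By $(*)$, $\nu$ fixes $z$.

By (F1), write $u=hw$ with $h\in P_\nu(U_\sigma)(k)$ and $w\in U_{-\nu}(U_\sigma)(k)$. Then $wz-z=h^{-1}y-z$ lies in both $V_{\nu<0}$ and $V_{\nu\ge0}$, so it vanishes. Thus $y=hz$, and $y_\nu=lz$, where $l$ is the component of $h$ in $L_\nu(k)$. Hence $z_\mu\in G(k)z$.

For the converse, let $\mu$ be as in $(*)$. The split torus generated by $T_0$ and $\mu$ fixes $z_\mu$. Since $r(z_\mu)=r(z)=\dim T_0$, we get $\mu\in Y(T_0)$. ∎

**Proposition 4.2.** *Some limit $x_\lambda$ is $G$-closed. All $G$-closed limits of $x$ lie in a single $G(k)$-orbit $O_x$.*

*Proof.* Choose $z=x_\lambda$ with $r(z)$ maximal. Let $T_0$ be a maximal split torus of $G_z^{\rm sm}$ containing the image of $\lambda$.

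If $\mu\in\Lambda(z)$ centralizes $T_0$, then $z_\mu$ is a limit of $x$, by (4). It is fixed by $T_0$ and by $\mu$, so maximality gives $\mu\in Y(T_0)$. Thus $(*)$ holds and $z$ is $G$-closed.

Now suppose that $x_\lambda$ and $x_\mu$ are $G$-closed. By (F4) and (3), we can make $\lambda$ and $\mu$ commute without changing the orbits of these limits. Then $(x_\lambda)_\mu=(x_\mu)_\lambda$ exists and lies in both orbits. ∎

## 5. Superadditivity

In this section $x$ is not $G$-closed and $\alpha=\alpha_{O_x}$. Since $x\notin O_x$ and $\lambda$ has finitely many weights on $V$, the maximum in (1) exists and is finite.

**Lemma 5.1.** *Let $\lambda\in\Lambda(x)$. Then $\alpha(\lambda)>0$ if and only if $x_\lambda$ is $G$-closed. In that case*
$$\alpha(\lambda)=\max_{u\in U_\lambda(k)}m_\lambda(x-ux_\lambda).$$

*Proof.* Suppose $y\in O_x$ and $m_\lambda(x-y)>0$. Then $y_\lambda=x_\lambda$. Since $y$ is $G$-closed, $x_\lambda\in O_x$, and Theorem C gives $y\in U_\lambda(k)x_\lambda$. Conversely, if $x_\lambda$ is $G$-closed, then $x_\lambda\in O_x$ and $m_\lambda(x-x_\lambda)>0$. ∎

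**Proposition 5.2.** *If $\lambda,\mu\in\Lambda(x)$ commute, then $\lambda+\mu\in\Lambda(x)$ and*
$$\alpha(\lambda+\mu)\ge\alpha(\lambda)+\alpha(\mu).$$

*Proof.* Put $a=\alpha(\lambda)$ and $b=\alpha(\mu)$. Decompose $V=\bigoplus V_{i,j}$ by the weights of $(\lambda,\mu)$. Then $x\in\bigoplus_{i,j\ge0}V_{i,j}$, so $\lambda+\mu\in\Lambda(x)$. Let $z$ be the component of $x$ in $V_{0,0}$, and put
$$D_1=\bigoplus_{i\ge a,\ j\ge0}V_{i,j},\qquad D_2=\bigoplus_{i\ge0,\ j\ge b}V_{i,j},\qquad Q=P_\lambda\cap P_\mu\cap U_{\lambda+\mu}.$$

By (F1), $Q=P_\lambda(P_\mu(U_{\lambda+\mu}))$ is smooth. It is normalized by $\lambda$ and $\mu$ and equals $U_{\lambda+\mu}(Q)$, so it is connected and unipotent. It preserves $D_1$ and $D_2$.

The inequality is trivial if $a=b=0$. Otherwise we shall find $y\in O_x$ with $x-y\in D_1\cap D_2$. This suffices, because $D_1\cap D_2\subseteq V_{\lambda+\mu\ge a+b}$.

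**Step 1.** *If $a>0$, then $z\in O_x$ and $x-g_1z\in D_1$ for some $g_1\in Q(k)$.*

Choose $y_1\in O_x$ with $x-y_1\in V_{\lambda\ge a}$. Then $(y_1)_\lambda=x_\lambda$. For $\sigma=n\lambda+\mu$ with $n\gg0$, (4) gives $(y_1)_\sigma=z$ and $U_\sigma\subseteq P_\lambda$. Thus $z\in O_x$, and Theorem C gives $y_1=uz$ with $u\in U_\sigma(k)$.

By (F1), write
$$u=g_1w,\qquad g_1\in P_\mu(U_\sigma)(k),\quad w\in U_{-\mu}(U_\sigma)(k).$$
In a faithful representation, the weights $(i,j)$ occurring in $g_1-1$ satisfy $i\ge0$, $j\ge0$ and $ni+j>0$. Hence $i+j>0$, and $g_1\in Q(k)$ by (2).

Applying $g_1^{-1}$ to $x-y_1$ gives
$$(g_1^{-1}x-z)-(wz-z)\in V_{\lambda\ge a}.$$
The first bracket lies in $V_{\mu\ge0}$ and the second in $V_{\mu<0}$. Since $V_{\lambda\ge a}$ is graded by $\mu$, it contains each bracket. So $g_1^{-1}x-z\in D_1$, and hence $x-g_1z\in D_1$.

By symmetry, if $b>0$, then $z\in O_x$ and $x-g_2z\in D_2$ for some $g_2\in Q(k)$.

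If $b=0$, then $D_1\subseteq D_2$ and $y=g_1z$ works. The case $a=0$ is symmetric.

**Step 2.** *Suppose $a,b>0$.*

Put $c=g_1^{-1}g_2\in Q(k)$. Since $g_2z-g_1z\in D_1+D_2$, we have $cz-z\in D_1+D_2$.

Consider the cocharacter $\nu=b\lambda-a\mu$. By (F1), write
$$c=c_+c_-,\qquad c_+\in P_\nu(Q)(k),\quad c_-\in U_{-\nu}(Q)(k).$$
Applying $c_+^{-1}$ to $cz-z$ gives
$$(c_-z-z)-(c_+^{-1}z-z)\in D_1+D_2 .$$
The first bracket lies in $V_{\nu<0}$ and the second in $V_{\nu\ge0}$. Since $D_1+D_2$ is graded by $\nu$, it contains each bracket.

A weight $(i,j)$ of $D_1+D_2$ satisfies $i,j\geq 0$ and at least one of $i\ge a$, $j\ge b$. If $bi-aj\ge0$, it follows that $i\ge a$. If $bi-aj<0$, it follows that $j\ge b$. Consequently
$$c_+^{-1}z-z\in D_1,\qquad c_-z-z\in D_2 .$$

Put $y=g_1c_+z\in O_x$. Then
$$y-g_1z=g_1c_+(z-c_+^{-1}z)\in D_1,\qquad y-g_2z=g_1c_+(z-c_-z)\in D_2 .$$
Together with Step 1, this gives $x-y\in D_1\cap D_2$. ∎

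## 6. Proof of Theorem A(1) and A(2)

Let $S$ be a target, and write $\alpha=\alpha_S$ and $\Omega=\Omega_G(x,S)$.

Suppose that $S$ is a closed subscheme. Choose a finite-dimensional $G$-submodule of $k[X]$ generating its ideal. Dualizing gives a $G$-module $V'$ and an equivariant map $f:X\to V'$ with $S=f^{-1}(0)$. Then $f(x)\ne0$ and $\alpha(\lambda)=m_\lambda(f(x))$. This function is clearly superadditive on commuting pairs in $\Lambda(x)$.

For either kind of target, there is thus a $G_x(k)$-stable set $E$ of nonzero vectors in a finite-dimensional $G$-module such that
$$\alpha(\lambda)=\max\bigl(\{0\}\cup\{m_\lambda(e):e\in E\}\bigr).$$
Namely, $E=x-O_x$ or $E=\{f(x)\}$. In both cases:

- $\alpha$ is superadditive on commuting pairs;
- $\alpha(n\lambda)=n\alpha(\lambda)$ for integers $n\ge0$;
- $\Lambda(x)$ and $\alpha$ are preserved by $\lambda\mapsto g\cdot\lambda$ for $g\in U_\lambda(k)$, and for $g\in G_x(k)$;
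- $\alpha(\lambda)>0$ exactly when $x_\lambda\in S$, and this happens for some $\lambda$.

**Existence.** Fix a maximal split torus $T$. For $g\in G(k)$ and $e\in E$, let $\Pi(g,e)\subseteq Y(T)\otimes\mathbb R$ be the rational polyhedron of those $\nu$ satisfying

- $\langle\nu,\chi\rangle\ge0$ for every $T$-weight $\chi$ occurring in $gx$;
- $\langle\nu,\chi\rangle\ge1$ for every $T$-weight $\chi$ occurring in $ge$.

Only finitely many polyhedra arise, because the modules have finitely many weights. None of them contains $0$.

Suppose $\alpha(\lambda)=m_\lambda(e)>0$. By (F2), choose $g\in G(k)$ with $g\cdot\lambda\in Y(T)$. Then $(g\cdot\lambda)/\alpha(\lambda)\in\Pi(g,e)$. Conversely, suppose $\nu\in\Pi(g,e)$ and $n\nu\in Y(T)$ for an integer $n>0$. Then $\lambda=g^{-1}\cdot(n\nu)$ lies in $\Lambda(x)$ and satisfies $\alpha(\lambda)\ge n$.

Let $d>0$ be the least norm of a point in the union of these polyhedra. It is attained at a rational point, namely the orthogonal projection of $0$ onto the affine hull of a face. Hence $\alpha(\lambda)/\|\lambda\|$ attains a maximum $\rho=1/d>0$. By homogeneity it does so at an indivisible cocharacter. This proves A(1).

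**Uniqueness.** Suppose that $\lambda,\mu\in\Omega$ commute. Then
$$\rho\|\lambda+\mu\|\ge\alpha(\lambda+\mu)\ge\alpha(\lambda)+\alpha(\mu)=\rho\bigl(\|\lambda\|+\|\mu\|\bigr).$$
So $\lambda$ and $\mu$ are positively proportional. Both are indivisible, and therefore
$$\text{commuting members of }\Omega\text{ are equal.}\tag{5}$$

For arbitrary $\lambda,\mu\in\Omega$, choose $u$ and $v$ as in (F4). Then $u\cdot\lambda$ and $v\cdot\mu$ lie in $\Omega$, so they are equal by (5). Hence $U_\mu=U_\lambda$ and $\mu=v^{-1}u\cdot\lambda$. Thus $\Omega=U_\lambda(k)\cdot\lambda$, and the action is free. This proves A(2). ∎

The group $G_x(k)$ preserves $\Omega$. So for $\lambda\in\Omega$ we also obtain
$$G_x(k)\subseteq U_\lambda(k)L_\lambda(k)=P_\lambda(k).\tag{6}$$

## 7. Separable extensions

**Lemma 7.1.** *Suppose that $x\in X(k)$ is not $G_{k_s}$-closed. Let $S'$ be either the first target for $x$ over $k_s$ or the base change of a target of the second kind over $k$. Then $\Omega_{G_{k_s}}(x,S')$ contains a cocharacter defined over $k$.*

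*Proof.* The Galois group fixes $x$ and preserves $S'$. For the first target, this follows from the uniqueness in Proposition 4.2. It therefore preserves $\alpha_{S'}$ and the optimal class. So $P(x,S')$ descends to a subgroup $P$ of $G$.

Let $T$ be a maximal torus of $P$ defined over $k$. By (F2) and A(2), $Y(T_{k_s})$ contains an optimal cocharacter. By (5), it contains only one. That cocharacter is Galois-fixed, and hence defined over $k$. ∎

*Proof of Theorem D.* Suppose that $x$ is $G_{k'}$-closed, and let $\lambda\in\Lambda(x)$. Theorem C gives $x\in U_\lambda(k')x_\lambda$. Lemma 2.3 then gives $x\in U_\lambda(k)x_\lambda$. So $x$ is $G$-closed.

Conversely, suppose that $x$ is $G$-closed. Then it is $G_{k_s}$-closed, since otherwise Lemma 7.1 would give a $k$-cocharacter with limit outside $G(k_s)x$.

We next pass from $k_s$ to $k'_s$. By Lemma 4.1, there is a torus $T_0$ over $k_s$ for which $(*)$ holds at $x$. Put $L=C_{G_{k_s}}(T_0)$, and let $T$ be a maximal torus of $L$. Every cocharacter of $L_{k'_s}$ has the form $g\cdot\mu$ with $g\in L(k'_s)$ and $\mu\in Y(T)$.

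For fixed $\mu$, consider the locally closed subscheme
$$\{g\in L:\ g^{-1}x\in V_{\mu\ge0},\ g^{-1}x\notin V_{\mu=0}\}.$$
By $(*)$ it has no $k_s$-point, so by Lemma 2.1 it has no $k'_s$-point. Thus $(*)$ holds over $k'_s$, and $x$ is $G_{k'_s}$-closed. By the first paragraph, $x$ is $G_{k'}$-closed. ∎

*Proof of A(3) and A(4).* By Theorem D, $x$ is not $G_{k'}$-closed, and its first target over $k'$ is $G(k')O_x$.

The functions $\alpha_S$ and $\alpha_{S_{k'}}$ agree on the $k$-cocharacters in $\Lambda(x)$. This is clear for a closed subscheme. For $S=O_x$, it follows from Lemma 5.1, Theorem D and Lemma 2.3.

A cocharacter is divisible by $n$ exactly when its kernel contains the group scheme of $n$-th roots of unity. So indivisibility is unaffected by field extension. It remains to show that the maxima $\rho(k)$ and $\rho(k')$ agree.

We have $\rho(k)\le\rho(k')\le\rho(k'_s)$, and Lemma 7.1 gives $\rho(k)=\rho(k_s)$. So it suffices to prove $\rho(k'_s)\le\rho(k_s)$.

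Fix a maximal torus $T$ of $G_{k_s}$ and a point $z\in O_x$. An optimal cocharacter over $k'_s$ is $G(k'_s)$-conjugate to some $\mu\in Y(T)$. Let $a>0$ be the value of $\alpha$ at this optimal cocharacter. Consider the closed subscheme of $(G\times G)_{k_s}$ of pairs $(g,h)$ with
$$gx\in V_{\mu\ge0},\qquad g(x-hz)\in V_{\mu\ge a}.$$
For a target of the second kind, replace the second condition by $gf(x)\in V'_{\mu\ge a}$.

This scheme has a $k'_s$-point, so by Lemma 2.1 it has a $k_s$-point $(g,h)$. The $k_s$-cocharacter $g^{-1}\cdot\mu$ has length $\|\mu\|$ and $\alpha$-value at least $a$. Hence $\rho(k'_s)\le\rho(k_s)$, which proves A(3).

Finally, any $\lambda\in\Omega_G(x,S)$ is optimal over $k_s$. So (6) gives $G_x(k_s)\subseteq P_\lambda(k_s)$, which proves A(4). ∎

## 8. Proof of Theorem B

Note that $\lambda\in Y(G)$ lies in $Y(H)$ if and only if $K\subseteq L_\lambda$.

**Lemma 8.1.** *Suppose that $K$ centralizes both $\lambda$ and $u\cdot\lambda$, where $u\in U_\lambda(k)$. Then $K$ centralizes $u$, and $u\in U_\lambda(H)(k)$.*

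*Proof.* For $g\in K(k_s)$, we have $gug^{-1}\in U_\lambda(k_s)$ and $(gug^{-1})\cdot\lambda=u\cdot\lambda$. Hence $gug^{-1}=u$. Since $K$ is smooth, $u$ lies in $U_\lambda(C_G(K)^{\rm sm})$. This group is connected, so it is contained in $H$. ∎

The next lemma is well known for reductive $N$. We need it for arbitrary $N$.

**Lemma 8.2.** *A linearly reductive subgroup $K$ of any $k$-group $N$ is $N$-cr over $k$.*

*Proof.* Suppose $K\subseteq P=P_\lambda(N)$. Put $L=L_\lambda(N)$, $U=U_\lambda(N)$ and $Z=P/L\cong U$.

Conjugation by $\lambda(t)$ extends to a family of homomorphisms $c_t:P\to P$, for $t\in\mathbb A^1$, with $c_0(P)=L$. Let $K$ act on $Z\times\mathbb A^1$ by
$$g(y,t)=(c_t(g)y,t).$$
The point $o=(L,0)$ is fixed.

The differential $dt$ is a nonzero $K$-invariant linear form on the tangent space at $o$. By linear reductivity, it is nonzero on the $K$-fixed vectors. By (F5), the fixed scheme is smooth, and $t$ does not vanish identically on it. So there is a fixed $k_s$-point $(y,t)$ with $t\neq0$. Then $\lambda(t)^{-1}y\in Z(k_s)$ is fixed by the usual action of $K$.

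Thus $K_{k_s}$ centralizes $\mu=u\cdot\lambda$ for some $u\in U(k_s)$. The set of all such $u$ is Galois-stable. By the argument of Lemma 8.1, it is a coset of $C(k_s)$, where $C$ is the centralizer of $K$ in $U$. The group $C(k_s)$ lies in $U_\mu(k_s)$ and is normalized by $\mu$. By Lemma 2.2 we can take $u\in U(k)$. ∎

**Proof of B(1).** Let $\lambda\in\Omega_G(x,S)$. By A(4), $K\subseteq M\subseteq P_\lambda$. Since $K$ is $G$-cr over $k$, some $U_\lambda(k)$-conjugate of $\lambda$ lies in $Y(H)$. This conjugate is still optimal. Its limit lies outside $G(k)x$, so $x$ is not $H$-closed.

It also follows that the maximum of $\alpha_S/\|\cdot\|$ over $\Lambda(x)\cap Y(H)$ exists and equals the maximum over $\Lambda(x)$. A cocharacter of $H$ is indivisible in $H$ exactly when it is indivisible in $G$. This gives the equality of optimal classes. Simple transitivity follows from A(2) and Lemma 8.1. ∎

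**Proof of B(2).** Suppose that $x$ is $H$-closed. By B(1), it is $G$-closed.

Let $\mu\in Y(M)$ with $K\subseteq P_\mu$. Choose $u\in U_\mu(k)$ with $\lambda=u\cdot\mu\in Y(H)$. By (3), $x_\lambda=ux$. Theorem C, applied to $H$, gives $v\in U_\lambda(H)(k)$ with $vux=x$. Hence $vu\in U_\mu(M)(k)$, and $K$ centralizes $vu\cdot\mu=v\cdot\lambda$. So $K$ is $M$-cr over $k$.

Conversely, suppose that $x$ is $G$-closed and that $K$ is $M$-cr over $k$. Let $\lambda\in\Lambda(x)\cap Y(H)$. By Theorem C, $x=ux_\lambda$ for some $u\in U_\lambda(k)$. Then $\mu=u\cdot\lambda$ lies in $Y(M)$, and $K\subseteq P_\mu(M)$.

Choose $v\in U_\mu(M)(k)$ such that $K$ centralizes $v\cdot\mu=vu\cdot\lambda$. By Lemma 8.1, $vu\in H(k)$. Since $x=vx=vux_\lambda$, the point $x$ is $H$-closed. ∎

**Proof of B(3).** By Lemma 8.2, $K$ is both $G$-cr and $M$-cr over $k$. So the first assertion follows from B(2).

By (F5), $H$ is pseudo-reductive, so $O_x^H$ is defined. Let $\alpha^G$ and $\alpha^H$ be the functions (1) for $G$ and for $H$. By B(1), it suffices to show that they agree at every $\lambda\in\Lambda(x)\cap Y(H)$.

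The point $z=x_\lambda$ is fixed by $K$, so it is $G$-closed exactly when it is $H$-closed. If it is neither, both functions vanish at $\lambda$, by Lemma 5.1.

Otherwise put $a=\alpha^G(\lambda)>0$. Lemma 5.1 gives $\alpha^H(\lambda)\le a$. It also gives $u\in U_\lambda(k)$ with $x\equiv uz$ modulo $V_{\lambda\ge a}$.

Let $N$ be the largest smooth subgroup of $P_\lambda$ fixing the class of $x$ in $V/V_{\lambda\ge a}$. It contains $K$ and the image of $\mu=u\cdot\lambda$, and $N=P_\mu(N)$. By Lemma 8.2, there is $v\in U_\mu(N)(k)$ such that $K$ centralizes $vu\cdot\lambda$. By Lemma 8.1, $vu\in U_\lambda(H)(k)$. Finally,
$$vuz\equiv vx\equiv x\pmod{V_{\lambda\ge a}},$$
so $\alpha^H(\lambda)\ge a$. ∎

## 9. Comparison with Kempf's function, and an example

**Proposition 9.1.** *Let $k$ be algebraically closed and suppose that $Gx$ is not closed. Let $S$ be the closed orbit in $\overline{Gx}$, with its reduced scheme structure. Then $\alpha_{O_x}=\alpha_S$.*

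*Proof.* Here $G^0$ is reductive, and $O_x=S(k)$ by the Hilbert–Mumford theorem. For $y\in O_x$, the arc $\lambda(t)y$ lies in $S$. This gives $\alpha_{O_x}\le\alpha_S$.

Now let $n=\alpha_S(\lambda)\ge1$. Grade $k[S]$ by $\lambda$. The arc $\lambda(t)x$, reduced modulo $t^n$, gives a graded homomorphism $k[S]\to k[t]/(t^n)$. Since $S$ is smooth, this lifts to a homomorphism $\psi:k[S]\to k[t]/(t^{n+1})$.

For $f$ homogeneous of degree $d$, let $\psi'(f)$ be the component of $\psi(f)$ of degree $d$. Then $\psi(f)-\psi'(f)\in kt^n$, and this difference vanishes if $d=n$.

Let $g$ be homogeneous of degree $e$. The product $(\psi(f)-\psi'(f))\psi'(g)$ lies in $kt^n$. It can be nonzero only if $e=0$ and $d\neq n$, so it has no component of degree $d+e$. The same holds with $f$ and $g$ exchanged, and the product of the two differences is zero. Hence $\psi'(fg)=\psi'(f)\psi'(g)$, and $\psi'$ is a graded lift.

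Iterating gives a graded homomorphism $k[S]\to k[t]$. It is the arc $\lambda(t)y$ of a point $y\in S(k)$, and $m_\lambda(x-y)\ge n$. ∎

**Example 9.2.** Let $k$ be imperfect of characteristic $p$. Choose $a\in k\setminus k^p$ and put $l=k(a^{1/p})$. Let $G=\mathrm{GL}_k(l\oplus l)=\mathrm{GL}_{2p}$, with its standard length function, using the same $k$-basis in both summands.

Let $F$ raise matrix entries to the $p$-th power. Let $G$ act on the space $X$ of $2p\times2p$ matrices by $g\cdot y=F(g)yF(g)^{-1}$. In $p\times p$ blocks, put
$$x=\begin{pmatrix}I&aI\\0&0\end{pmatrix},\qquad z=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad \lambda_{i,j}(t)=\begin{pmatrix}t^iI&0\\0&t^jI\end{pmatrix}.$$

The geometric orbit of $x$ consists of the idempotents of rank $p$, so it is closed. There is therefore no target of the second kind, and the optimal classes of [Ke, He, BMRT] are not defined.

On the other hand, $x_{\lambda_{i,j}}=z$ for $i>j$. Every matrix in $G(k)z$ has entries in $k^p$, so $x$ is not $G$-closed.

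Let $K=\mathrm R_{l/k}(\mathbb G_m)$ act on $l\oplus l$ by scalars. It fixes $x$. It is $G$-cr over $k$, because its invariant subspaces are the $l$-subspaces. It is not $G$-cr over $\bar k$, because $K_{\bar k}$ is not reductive. Its centralizer $H=\mathrm R_{l/k}(\mathrm{GL}_2)$ is not reductive either.

Theorem B applies, and it determines the optimal class. A noncentral cocharacter of $H$ defines a flag consisting of one $l$-line. It lies in $\Lambda(x)$ exactly when $x$ preserves the Frobenius twist of that line. For a line $\{(cw,w):w\in l\}$, with $c\in l$ viewed as a $p\times p$ matrix, this would require $F(c)=-aI$, which is impossible. Only the line $l\oplus0$ remains.

Thus every member of $\Lambda(x)\cap Y(H)$ has the form $u\cdot\lambda_{i,j}$ with $i\ge j$ and $u\in U_{\lambda_{i,j}}(H)(k)$. By B(1), one of these has its limit in $O_x$. So $O_x=G(k)z$ and $\alpha_{O_x}(\lambda_{i,j})=p(i-j)$. Maximizing $(i-j)/\sqrt{i^2+j^2}$ gives
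$$\Omega_G(x,O_x)=U_{\lambda_{1,-1}}(k)\cdot\lambda_{1,-1}.$$

This example also shows that $K$ must be smooth in Theorem B. The Frobenius kernel of $G$ fixes $x$ and lies in no proper parabolic subgroup. Its centralizer is the centre of $G$, which acts trivially on $X$.
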